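\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cay}{\textnormal{Cay}}
\newcommand{\M}{\widehat{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Average Mixing of Continuous-time Quantum Walks on Distance-Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rank of the average mixing matrix of every distance-regular graph. For a graph on $n$ vertices the rank is $n/2$ for antipodal double covers, $n-1$ for the remaining bipartite graphs of odd diameter, and $n$ otherwise. In particular, the matrix is invertible for every primitive distance-regular graph with at least three vertices, which solves a problem of Coutinho and Guo. The proof rests on an identity for the Krein parameters. We also construct a vertex-primitive Cayley graph whose average mixing matrix is singular.
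\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification. Primary 05E30; Secondary 05C50, 81P45 \newline\hspace*{2em}\textit{Key words and phrases}: quantum walk, average mixing matrix, distance-regular graph, Krein parameter, Cayley graph}}

A \textit{continuous-time quantum walk} describes how an excitation moves through a network of qubits that are coupled along the edges of a graph. Let $X$ be a finite simple graph with $n$ vertices and adjacency matrix $A$. The walk on $X$ is governed by the unitary \textit{transition matrix}
\[ U(t):=\exp(\mathrm{i}tA), \]
and a walk started at the vertex $x$ is found at the vertex $y$ at time $t$ with probability $|U(t)_{x,y}|^2$. These probabilities do not converge in general, but their time averages do. Writing $\circ$ for the entrywise, or \textit{Schur}, product, we call
\[ \M:=\lim_{T\to\infty}\frac1T\int_0^T U(t)\circ\overline{U(t)}\,dt \]
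the \textit{average mixing matrix} of $X$. If the starting vertex is drawn from a probability distribution $p$, then the long-run distribution of the walk is $\M p$. The rank of $\M$ therefore measures how much the walk remembers about where it began. The corresponding matrix for a classical random walk on a connected graph has rank one. When $\M$ is invertible, on the other hand, $p$ can be recovered completely.

The basic theory of $\M$ is due to Godsil \cite{G}, who showed that it is rational and positive semidefinite, and computed it for paths, cycles and pseudocyclic graphs. Coutinho et al. \cite{CGGZ} identified $\M$ as the Gram matrix of the average states of the vertices and related its rank to the automorphisms of $X$. One consequence of their work is that $\M$ is invertible for Cayley graphs of abelian groups of odd order. Godsil, Guo and Sinkovic studied the rank for trees \cite{GGS}. More recent papers consider other ways of averaging over time, for paths \cite{BCM} and for strongly regular graphs \cite{K}.

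Distance-regular graphs are a standard testing ground for quantum walks, and both perfect state transfer \cite{CGGV} and uniform mixing \cite{GMR} have been studied on them. Less is known about their average mixing matrices. In their survey of open problems, Coutinho and Guo asked for a proof that $\M$ has rank $n$ whenever $X$ is a primitive distance-regular graph \cite[Open Problem 4.1]{CG}. The results quoted above cover special cases such as odd cycles and conference graphs. We will solve the problem in general, the graph $K_2$ being a trivial exception, and we will find the kernel of $\M$ for the imprimitive distance-regular graphs as well. No assumption on automorphisms is needed. We will also see that primitivity alone is not enough, even for Cayley graphs of elementary abelian $2$-groups.

Section 2 recalls how $\M$ is related to the Krein parameters of an association scheme. In section 3 we review distance-regular graphs and decide when a cosine sequence ends in $-1$. In section 4 we prove an identity which expresses the last cosine in terms of Krein parameters. In section 5 we deduce the rank of $\M$, together with a lower bound on its least eigenvalue in the primitive case. Section 6 contains the vertex-primitive example, and section 7 closes with some questions.

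\section{Preliminaries}

We write $J$ for the all-ones matrix and $e_x$ for the standard basis vector of a vertex $x$. Our starting point is the following formula from \cite{G}.

\begin{theorem}\label{godsil}
If $F_0,\dots,F_s$ are the orthogonal projections onto the eigenspaces of $A$, then
\[ \M=\sum_{r=0}^s F_r\circ F_r. \]
\end{theorem}

A \textit{symmetric association scheme} on $n$ vertices is a set $\{A_0=I,A_1,\dots,A_d\}$ of nonzero symmetric $01$-matrices which sum to $J$ and whose real span is closed under multiplication. This span is the \textit{Bose--Mesner algebra}, and a graph \textit{belongs to} the scheme if its adjacency matrix lies in that algebra. The scheme is \textit{primitive} if the graphs with adjacency matrices $A_1,\dots,A_d$ are all connected. For background we refer to \cite[Chapter 2]{BCN}.

The Bose--Mesner algebra has a second basis $E_0=\frac1nJ,E_1,\dots,E_d$ of mutually orthogonal projections with sum $I$. We let $m_r$ denote the rank of $E_r$. The \textit{Krein parameters} $q_{rs}^j$ are defined by
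\begin{equation}\label{kreindef}
E_r\circ E_s=\frac1n\sum_{j=0}^d q_{rs}^jE_j.
\end{equation}
They are nonnegative, because a Schur product of positive semidefinite matrices is positive semidefinite. Since $E_0\circ E_0=\frac1nE_0$, we have $q_{00}^j=0$ for $j\geq1$.

\begin{lemma}\label{scheme}
Suppose that $X$ belongs to a symmetric association scheme with $d$ classes. Then the matrix
\[ \M-\frac1n\sum_{j=0}^d\Big(\sum_{r=0}^d q_{rr}^j\Big)E_j \]
is positive semidefinite, and it is zero if $X$ has $d+1$ distinct eigenvalues.
\end{lemma}

\begin{proof}
Write $A=\sum_r\theta_rE_r$. By Theorem~\ref{godsil}, $\M$ is the sum of the matrices $E_r\circ E_s$ over the ordered pairs $(r,s)$ with $\theta_r=\theta_s$. By (\ref{kreindef}), the matrix in the statement is the sum of those terms for which $r\neq s$.
\end{proof}

\section{Distance-Regular Graphs}\label{drg}

Let $X$ be a connected graph of diameter $d\geq1$ with distance function $\partial$. It is \textit{distance-regular} if there are numbers $c_i$, $a_i$, $b_i$ such that, whenever $\partial(x,y)=i$, the vertex $y$ has exactly $c_i$, $a_i$ and $b_i$ neighbors at distance $i-1$, $i$ and $i+1$ from $x$, respectively. Until the end of section~\ref{ranksec}, $X$ will be such a graph, with $n$ vertices and valency $k$. The facts in the next three paragraphs are standard; see \cite[Section 4.1]{BCN}.

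We have $c_i+a_i+b_i=k$ and $c_0=b_d=0$. The sequence $c_1,\dots,c_d$ is positive and nondecreasing, while $b_0,\dots,b_{d-1}$ is positive and nonincreasing. Let $X_i$ be the graph joining the vertices at distance $i$, let $A_i$ be its adjacency matrix, and let $k_i$ be its valency. Then $k_ib_i=k_{i+1}c_{i+1}$, and $\{A_0,\dots,A_d\}$ is a symmetric association scheme. The graph $X$ is called \textit{primitive} if this scheme is primitive. We call $X$ an \textit{antipodal double cover} if $k_d=1$. Note that this convention includes $K_2$.

The graph $X$ has exactly $d+1$ distinct eigenvalues $k=\theta_0>\theta_1>\dots>\theta_d$, and we number the idempotents so that $AE_r=\theta_rE_r$. It will be convenient to put
\[ \lambda_r:=k-\theta_r, \]
so that $\lambda_r>0$ for $r\geq1$. The \textit{cosine sequence} $u_r(0),\dots,u_r(d)$ of $\theta_r$ is determined by $u_r(0)=1$ and
\begin{equation}\label{recurrence}
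c_iu_r(i-1)+a_iu_r(i)+b_iu_r(i+1)=\theta_ru_r(i),\qquad 0\leq i\leq d,
\end{equation}
where the terms with coefficient $c_0$ or $b_d$ are omitted. In particular $u_0(i)=1$ for all $i$, and $u_r(1)=\theta_r/k$. The number $-k$ is an eigenvalue if and only if $X$ is bipartite, and in that case it is simple and has cosines $(-1)^i$.

The two bases of the Bose--Mesner algebra are related by
\begin{equation}\label{bases}
E_r=\frac{m_r}{n}\sum_{i=0}^du_r(i)A_i,\qquad A_i=k_i\sum_{j=0}^du_j(i)E_j.
\end{equation}
For real functions $f$ and $g$ on $\{0,\dots,d\}$ let $\ip fg:=\sum_ik_if(i)g(i)$. The cosine sequences satisfy the orthogonality relations
\begin{equation}\label{orth}
\ip{u_r}{u_s}=\frac{n}{m_r}\delta_{rs}.
\end{equation}

By (\ref{bases}), the vectors $\rho_j(x):=\sqrt{n/m_j}\,E_je_x$ are unit vectors with
\begin{equation}\label{rep}
\rho_j(x)\cdot\rho_j(y)=u_j(\partial(x,y)).
\end{equation}
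Thus $|u_j(i)|\leq1$, and $u_j(\partial(x,y))=\pm1$ exactly when $\rho_j(x)=\pm\rho_j(y)$. We will need to know when the last cosine is $-1$. The answer can be extracted from the classical theory of imprimitive distance-regular graphs \cite[Sections 4.2 and 4.4]{BCN}, and we include a short proof along the usual lines.

\begin{lemma}\label{minusone}
Suppose that $k_d\geq2$. Then $u_j(d)=-1$ if and only if $d$ is odd and $\theta_j=-k$.
\end{lemma}

\begin{proof}
If $d$ is odd and $\theta_j=-k$ then $u_j(d)=(-1)^d=-1$.

Conversely, suppose that $u_j(d)=-1$, and write $\rho=\rho_j$. Vertices at distance $d$ have opposite images under $\rho$. As $k_d\geq2$, some two distinct vertices have the same image, so there is a least $h\geq1$ with $u_j(h)=1$. Clearly $h\neq d$. Also $j\neq0$, so that $u_j(1)<1$ and $h\geq2$.

Assume that $h\geq3$, and fix a vertex $x$. The vertices at distance $h$ from $x$ all have image $\rho(x)$. By the minimality of $h$, no two of them are adjacent or have a common neighbor. Hence $a_h=0$ and $b_{h-1}=c_{h+1}=1$, and so
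\[ k=c_h+b_h\leq c_{h+1}+b_{h-1}=2. \]
Then $X$ is a cycle, of odd length because $k_d\geq2$. The graph $X_d$ is then also an odd cycle, and $\rho$ changes sign along each of its edges, which is impossible.

Therefore $h=2$. If $x_0,\dots,x_d$ is a path with $\partial(x_0,x_d)=d$, then $\rho(x_{i+2})=\rho(x_i)$ for each $i\leq d-2$, while $\rho(x_d)=-\rho(x_0)$. It follows that $d$ is odd and $\rho(x_1)=-\rho(x_0)$. Thus $\theta_j=ku_j(1)=-k$.
\end{proof}

\section{Krein Parameters}

By Lemma~\ref{scheme}, the average mixing matrix of $X$ is
\begin{equation}\label{mu}
\M=\sum_{j=0}^d\mu_jE_j,\qquad\textnormal{where}\quad\mu_j=\frac1n\sum_{r=0}^dq_{rr}^j.
\end{equation}
The terms of $\mu_j$ are nonnegative, so we may change their weights to any positive numbers without affecting whether the sum vanishes. In this section we find weights for which the sum has a closed form.

From (\ref{bases}) we get $E_r\circ E_r=(m_r/n)^2\sum_iu_r(i)^2A_i$, and expanding each $A_i$ in the idempotents gives the well-known formula
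\begin{equation}\label{krein}
q_{rr}^j=\frac{m_r^2}{n}\ip{u_j}{u_r^2}.
\end{equation}
Here and below, products of functions are taken pointwise. For a function $f$ on $\{0,\dots,d\}$, let $\nabla f(i):=f(i+1)-f(i)$ for $0\leq i<d$, and let
\[ (Lf)(i):=b_i\big(f(i)-f(i+1)\big)+c_i\big(f(i)-f(i-1)\big),\qquad 0\leq i\leq d. \]
Equation~(\ref{recurrence}) says that $Lu_r=\lambda_ru_r$. Since $k_ib_i=k_{i+1}c_{i+1}$, summation by parts gives
\begin{equation}\label{parts}
\ip{Lf}{g}=\sum_{i=0}^{d-1}k_ib_i\,\nabla f(i)\,\nabla g(i)=\ip{f}{Lg}.
\end{equation}

Part (i) of the next lemma is the usual second orthogonality relation. Part (ii) is its counterpart for differences of cosines.

\begin{lemma}\label{complete}
The following hold:
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\sum_{r=0}^dm_ru_r(i)^2=\frac{n}{k_i}$ for $0\leq i\leq d$;
\item $\displaystyle\sum_{r=1}^d\frac{m_r}{\lambda_r}\big(\nabla u_r(i)\big)^2=\frac{n}{k_ib_i}$ for $0\leq i<d$.
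\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{orth}), the square matrix with $(r,i)$-entry $\sqrt{m_rk_i/n}\,u_r(i)$ has orthonormal rows. Its columns are then unit vectors, which is (i).

By (\ref{parts}) and (\ref{orth}) we have
\[ \sum_{i=0}^{d-1}k_ib_i\,\nabla u_r(i)\,\nabla u_s(i)=\ip{Lu_r}{u_s}=\frac{n\lambda_r}{m_r}\delta_{rs}. \]
So the matrix with $(r,i)$-entry
\[ \sqrt{\frac{m_rk_ib_i}{n\lambda_r}}\;\nabla u_r(i),\qquad 1\leq r\leq d,\quad 0\leq i\leq d-1, \]
has orthonormal rows. This matrix is square too, so its columns are unit vectors, which is (ii).
\end{proof}

\begin{lemma}\label{product}
For all $j$ and $r$,
\[ \sum_{i=0}^{d-1}k_ib_i\big(u_j(i)+u_j(i+1)\big)\big(\nabla u_r(i)\big)^2=(2\lambda_r-\lambda_j)\ip{u_j}{u_r^2}. \]
\end{lemma}

\begin{proof}
For real numbers $\alpha,\alpha',\beta,\beta'$ we have
\[ (\alpha+\alpha')(\beta'-\beta)^2=2(\alpha'\beta'-\alpha\beta)(\beta'-\beta)-(\alpha'-\alpha)(\beta'^2-\beta^2). \]
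Take $\alpha,\alpha'$ to be $u_j(i),u_j(i+1)$ and $\beta,\beta'$ to be $u_r(i),u_r(i+1)$, multiply by $k_ib_i$, and sum over $i$. By (\ref{parts}), the right side becomes
\[ 2\ip{u_ju_r}{Lu_r}-\ip{Lu_j}{u_r^2}=(2\lambda_r-\lambda_j)\ip{u_j}{u_r^2}. \qedhere \]
\end{proof}

We can now prove the identity.

\begin{theorem}\label{identity}
Let $X$ be a distance-regular graph of diameter $d$ and valency $k$. Then for $1\leq j\leq d$,
\[ \sum_{r=1}^d\frac{q_{rr}^j}{m_r(k-\theta_r)}=\frac{1+u_j(d)}{k-\theta_j}. \]
\end{theorem}

\begin{proof}
Let $\sigma_j=\sum_{i=0}^du_j(i)$. Using $q_{00}^j=0$, equation~(\ref{krein}) and Lemma~\ref{complete}(i), we find
\begin{equation}\label{first}
\sum_{r=1}^d\frac{q_{rr}^j}{m_r}=\frac1n\sum_{i=0}^dk_iu_j(i)\sum_{r=0}^dm_ru_r(i)^2=\sigma_j.
\end{equation}
Next, multiply the equation of Lemma~\ref{product} by $m_r/(n\lambda_r)$ and sum over $r=1,\dots,d$. By Lemma~\ref{complete}(ii), the left side becomes
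\[ \sum_{i=0}^{d-1}\big(u_j(i)+u_j(i+1)\big)=2\sigma_j-1-u_j(d). \]
By (\ref{krein}) and (\ref{first}), the right side becomes
\[ \sum_{r=1}^d\Big(2-\frac{\lambda_j}{\lambda_r}\Big)\frac{q_{rr}^j}{m_r}=2\sigma_j-\lambda_j\sum_{r=1}^d\frac{q_{rr}^j}{m_r\lambda_r}. \]
Equating the two and cancelling $2\sigma_j$ gives the result.
\end{proof}

For example, the Petersen graph has $(\lambda_1,\lambda_2)=(2,5)$, $(m_1,m_2)=(5,4)$, $u_1(2)=-1/3$ and $q_{11}^1=q_{22}^1=20/9$. For $j=1$ the theorem reads $2/9+1/9=1/3$.

\begin{corollary}\label{vanish}
For $1\leq j\leq d$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $q_{rr}^j=0$ for all $r$;
\item $u_j(0)+u_j(1)+\dots+u_j(d)=0$;
\item $u_j(d)=-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Krein parameters are nonnegative and $q_{00}^j=0$. Hence (i) is equivalent to (ii) by (\ref{first}), and to (iii) by Theorem~\ref{identity}.
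\end{proof}

\begin{remark}
Equation~(\ref{first}) is known and holds in every symmetric association scheme. It is a form of the identity of Koppinen that Godsil applied to pseudocyclic graphs in \cite{G}. The passage from eigenvectors to their differences is also a familiar device, and appears in \cite{G} for the Laplacian of a path. Theorem~\ref{identity} may be compared with the formula for the product of the Laplacian and the distance matrix of a weighted tree \cite{BKN}, which involves the vector with entries $2-\deg(x)$. On a path this vector is supported on the two ends, which here contribute $u_j(0)+u_j(d)$.
\end{remark}

\section{Rank of the Average Mixing Matrix}\label{ranksec}

Combining the last two sections gives our main result.

\begin{theorem}\label{main}
Let $X$ be a distance-regular graph of diameter $d\geq1$ on $n$ vertices. Then
\[ \ker\M=\ker(A_d+k_dI). \]
Consequently:
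\begin{enumerate}[label=(\roman*)]
\item If $X$ is an antipodal double cover, then $\M$ has rank $n/2$, and its kernel is spanned by the vectors $e_x-e_y$ with $\partial(x,y)=d$.
\item If $X$ is bipartite of odd diameter and is not an antipodal double cover, then $\M$ has rank $n-1$, and its kernel is spanned by the vector equal to $1$ on one color class and $-1$ on the other.
\item In all other cases $\M$ is invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
The rows of $\M$ sum to $1$, so $\mu_0=1$ in (\ref{mu}); also $u_0(d)=1$. Together with Corollary~\ref{vanish}, this shows that for every $j$ we have $\mu_j=0$ if and only if $u_j(d)=-1$. By (\ref{bases}),
\[ A_d+k_dI=k_d\sum_{j=0}^d\big(1+u_j(d)\big)E_j, \]
and so the two kernels agree.

If $k_d=1$ then $A_d$ is the adjacency matrix of a perfect matching, and (i) follows. If $k_d\geq2$ then, by Lemma~\ref{minusone}, the kernel is zero unless $d$ is odd and $-k$ is an eigenvalue of $X$. In that case it is the eigenspace of $-k$. This proves (ii) and (iii).
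\end{proof}

For instance, the Johnson graph $J(v,d)$ has an invertible average mixing matrix when $v>2d$, while for $v=2d$ the rank drops by half. The incidence graph of any finite projective plane falls under (ii). We also obtain the statement proposed by Coutinho and Guo, and it extends to all graphs in the scheme of $X$.

\begin{corollary}\label{primitive}
Let $X$ be a primitive distance-regular graph on $n\geq3$ vertices. Then the average mixing matrix of $X$ has rank $n$. The same is true of every graph belonging to the association scheme of $X$.
\end{corollary}

\begin{proof}
The graph $X_d$ is connected and $n\geq3$, so $k_d\geq2$. If $X$ were bipartite then we would have $d\geq2$, and $X_2$ would be disconnected. Thus Theorem~\ref{main}(iii) applies, and every $\mu_j$ is positive. By Lemma~\ref{scheme}, the average mixing matrix of any graph in the scheme is then positive definite.
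\end{proof}

The condition $n\geq3$ only excludes $K_2$, for which $\M=\frac12J$.

\begin{remark}
By \cite[Theorem 3.1]{CGGZ}, $\M$ is the Gram matrix of the average states $\sum_rE_re_xe_x^TE_r$. These states are therefore linearly independent exactly in case (iii) of Theorem~\ref{main}. It is also asked in \cite{CGGZ,CG} when the nonnegative rank of $\M$ equals $n$. Since the nonnegative rank lies between the rank and $n$, this happens for all the graphs in case (iii).
\end{remark}

Because Theorem~\ref{identity} is an exact formula, it also bounds $\M$ away from the singular matrices.

\begin{theorem}\label{bound}
Let $X$ be a primitive distance-regular graph of diameter $d$ on $n\geq3$ vertices, and let $m=\min\{m_1,\dots,m_d\}$. Then every eigenvalue of $\M$ is at least
\[ \frac{m}{4d^4n}. \]
\end{theorem}

\begin{proof}
As $\mu_0=1$, we only need to bound $\mu_j$ for $j\geq1$. By (\ref{rep}), adjacent vertices $x$ and $y$ satisfy $\|\rho_r(x)-\rho_r(y)\|^2=2\lambda_r/k$. If $r\geq1$ then $\ip{u_r}{u_0}=0$, so some $u_r(i)$ is negative, and some two vertices have images at squared distance greater than $2$. Joining them by a path of length at most $d$ and applying the triangle inequality yields
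\begin{equation}\label{gap}
\lambda_r\geq k/d^2,\qquad 1\leq r\leq d.
\end{equation}

Now let $D_t$ be the set of indices $i$ such that $A_i$ has a positive coefficient in $A_d^{2t}$. Then $\{0\}=D_0\subseteq D_1\subseteq\cdots$, and $D_{t+1}$ is determined by $D_t$, so the chain is constant from $D_d$ onward. The graph $X_d$ is connected. It is not bipartite, since $A_d+k_dI$ is invertible by Theorem~\ref{main} and Corollary~\ref{primitive}. Hence any two vertices are joined by a walk of even length in $X_d$, and $D_d=\{0,\dots,d\}$.

In particular there is a walk $x_0,\dots,x_{2d}$ in $X_d$ whose ends are adjacent in $X$. We have
\[ \rho_j(x_0)-\rho_j(x_{2d})=\sum_{l=0}^{2d-1}(-1)^l\big(\rho_j(x_l)+\rho_j(x_{l+1})\big), \]
and each summand has squared length $2(1+u_j(d))$. Therefore
\begin{equation}\label{far}
\lambda_j/k\leq4d^2\big(1+u_j(d)\big).
\end{equation}
Using (\ref{gap}), Theorem~\ref{identity} and (\ref{far}) in turn, we conclude that
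\[ n\mu_j=\sum_{r=1}^dq_{rr}^j\geq\frac{mk}{d^2}\sum_{r=1}^d\frac{q_{rr}^j}{m_r\lambda_r}=\frac{mk}{d^2}\cdot\frac{1+u_j(d)}{\lambda_j}\geq\frac{m}{4d^4}. \qedhere \]
\end{proof}

\section{Vertex-Primitive Graphs}

One might hope that Corollary~\ref{primitive} holds in every primitive symmetric association scheme, or at least for \textit{vertex-primitive} graphs, that is, those whose automorphism group acts primitively on the vertices. In this section we show that both statements are false.

Let $W$ be a finite vector space over $\F_2$ with a nondegenerate symmetric bilinear form $x\cdot y$. For a function $f:W\to\Z$ we write
\[ \hat f(y):=\sum_{x\in W}(-1)^{x\cdot y}f(x). \]
Applying this transform twice multiplies $f$ by $|W|$. For $S\subseteq W\setminus\{0\}$, the Cayley graph $\Cay(W,S)$ has the orthogonal eigenvectors $\chi_y=((-1)^{x\cdot y})_{x\in W}$, with eigenvalues $\theta(y)=\sum_{x\in S}(-1)^{x\cdot y}$.

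\begin{lemma}\label{cubelike}
If $v\in W$ satisfies $\theta(y+v)\neq\theta(y)$ for all $y\in W$, then the average mixing matrix of $\Cay(W,S)$ is singular.
\end{lemma}

\begin{proof}
Let $P_y=|W|^{-1}\chi_y\chi_y^T$ be the projection onto the span of $\chi_y$. Then $P_y\circ P_{y'}=|W|^{-1}P_{y+y'}$, and Theorem~\ref{godsil} gives
\[ \M=\frac1{|W|}\sum_{\theta(y)=\theta(y')}P_{y+y'}. \]
The projection $P_v$ does not occur in this sum, so $\M\chi_v=0$.
\end{proof}

If a group of isometries of $W$ preserves $S$, then $\theta$ is constant on its orbits. So we first need an irreducible group for which some vector $v$ is never the difference of two vectors in one orbit. In such a group every element must fix a nonzero vector. Representations with this property are called unisingular; see Cullinan and Zalesski \cite{CZ}, where closely related examples of dimension eight appear.

\begin{lemma}\label{module}
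There are a finite group $H$, a nontrivial irreducible $\F_2H$-module $V$ with an invariant nondegenerate symmetric bilinear form, and a vector $v\in V$ such that $y$ and $y+v$ lie in different $H$-orbits for every $y\in V$.
\end{lemma}

\begin{proof}
The quaternion group $Q_8\leq\textnormal{SL}(2,3)$ acts regularly on the nonzero vectors of $\F_3^2$, and likewise on those of the dual space. Let $H_0=\F_3^2\rtimes Q_8$, a group of order $72$ which permutes the nine points of $\F_3^2$. Let $V_0$ be the submodule of vectors of even weight in the permutation module $\F_2^9$. The dot product is invariant, and it is nondegenerate on $V_0$ because $9$ is odd. Over the algebraic closure of $\F_2$, the module $V_0$ is the direct sum of eight lines affording the distinct nontrivial characters of the translation group, and $Q_8$ permutes these lines transitively. Thus $V_0$ is absolutely irreducible.

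Each element of $H_0$ is a translation or is conjugate to an element of $Q_8$. It therefore has order at most $4$, and has at least three cycles on the nine points. Hence its fixed space has dimension at least $3$ in $\F_2^9$, and at least $2$ in $V_0$.

Let $H=H_0^5$ act on $V=V_0^{\otimes5}$, which we equip with the product form. As an outer tensor product of absolutely irreducible modules, $V$ is irreducible. Each $h\in H$ fixes pointwise a subspace of dimension at least $2^5=32$, so the image of $1+h$ has at most $2^{-32}|V|$ elements. Since $|H|=72^5<2^{32}$, some $v\in V$ lies in none of these images. Then $hy\neq y+v$ for all $h\in H$ and $y\in V$.
\end{proof}

\begin{lemma}\label{weights}
With $H$, $V$ and $v$ as in Lemma~\ref{module}, there is an $H$-invariant function $w:V\to\Z$ such that $w(0)=0$, $w(x)>0$ for $x\neq0$, and $\hat w(y+v)\neq\hat w(y)$ for all $y\in V$.
\end{lemma}

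\begin{proof}
Choose $\varphi:V\to\Z$ whose level sets are exactly the $H$-orbits and which takes its largest value at $0$. Then $\hat\varphi$ is $H$-invariant. Choose an integer $c\geq0$ such that $\hat\varphi+c$ is everywhere positive, and put $w(0)=0$ and $w(x)=\hat\varphi(x)+c$ for $x\neq0$. Then
\[ \hat w(y)=|V|\big(\varphi(y)+c\,\delta_{y,0}\big)-\hat\varphi(0)-c, \]
so $\hat w$ takes distinct values on distinct orbits. Now apply Lemma~\ref{module}.
\end{proof}

The function $w$ already defines a weighted graph of the kind we want. To remove the weights we use \textit{partial spreads}, which are families of subspaces of equal dimension meeting pairwise in $\{0\}$. If $Z$ is a subspace, then a character sums to $-1$ modulo $|Z|$ over $Z\setminus\{0\}$. So, modulo $|Z|$, a character sum over the nonzero vectors of a partial spread depends only on the number of its members. Sin and Sorci used this count to control the eigenvalues of Cayley graphs modulo powers of $2$ \cite[Section 4]{SS}.

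\begin{theorem}\label{example}
There is a connected vertex-primitive Cayley graph of an elementary abelian $2$-group, with more than two vertices, whose average mixing matrix is singular. This graph belongs to a primitive symmetric association scheme.
\end{theorem}

\begin{proof}
Take $H$, $V$, $v$ and $w$ from Lemmas~\ref{module} and~\ref{weights}, and let $N=\sum_xw(x)$. Choose an integer $s\geq1$ with $|V|^s>2N$, and put $\ell=2Ns+1$. Let $W$ be the orthogonal direct sum of copies $V^{(l)}$ of $V$, indexed by $l\in\Z/\ell\Z$. We write $x^{(l)}$ for the copy of $x\in V$ in $V^{(l)}$, and $y_l\in V$ for the $l$-th component of $y\in W$. For each $l$, the subspaces
\[ Z_{l,t}:=\bigoplus_{i=1}^sV^{(l+(t-1)s+i)},\qquad 1\leq t\leq N, \]
form a partial spread. Define
\[ S:=\big\{x^{(l)}+z \;:\; l\in\Z/\ell\Z,\ x\in V\setminus\{0\},\ 1\leq t\leq w(x),\ z\in Z_{l,t}\setminus\{0\}\big\}, \]
and let $X=\Cay(W,S)$.

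We claim that each element of $S$ arises from only one choice of $(l,x,t,z)$. The vector $x^{(l)}+z$ has a nonzero component at $l$, and all its nonzero components are among $l,l+1,\dots,l+Ns$. Since $\ell>2Ns$, no other index has both properties. So the vector determines $l$, and hence $x$, $z$ and $t$.

It follows that the eigenvalues of $X$ satisfy
\begin{equation*}
\begin{split}
\theta(y)&=\sum_l\sum_{x\neq0}(-1)^{x\cdot y_l}\sum_{t=1}^{w(x)}\ \sum_{z\in Z_{l,t}\setminus\{0\}}(-1)^{z\cdot y}\\
&\equiv-\sum_l\hat w(y_l)\pmod{|V|^s}.
\end{split}
\end{equation*}
Therefore, for every $y\in W$,
\[ \theta(y+v^{(0)})-\theta(y)\equiv\hat w(y_0)-\hat w(y_0+v)\pmod{|V|^s}. \]
The right side is a nonzero integer of absolute value at most $2N<|V|^s$. Hence $\theta(y+v^{(0)})\neq\theta(y)$, and $\M$ is singular by Lemma~\ref{cubelike}.

The wreath product $G=H\wr(\Z/\ell\Z)$ acts linearly on $W$, and it preserves $S$ because $w$ is $H$-invariant. The summands $V^{(l)}$ are pairwise nonisomorphic irreducible modules for the base group $H^\ell$, and $G$ permutes them transitively. Thus $G$ is irreducible on $W$. In particular the nonempty set $S$ spans $W$, so $X$ is connected. Irreducibility also means that the affine group $W\rtimes G$, which acts on $X$ by automorphisms, is primitive on $W$. Finally, any two points of $W$ are interchanged by a translation, so the orbits of $W\rtimes G$ on ordered pairs form a symmetric association scheme. This scheme is primitive because the group is, and $X$ belongs to it.
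\end{proof}

\section{Conclusion}

We have seen that the average mixing matrix of a distance-regular graph is singular only when each vertex has a unique antipode, or when the graph is bipartite of odd diameter. The reason is that the vanishing of $q_{11}^j,\dots,q_{dd}^j$ forces the last cosine of $\theta_j$ to be $-1$. Distance-regularity is essential in Lemma~\ref{complete}(ii): the $d+1$ distance classes lie along a path with $d$ edges, and this is what makes the matrix of differences square. Theorem~\ref{example} shows that the conclusion can fail in other primitive schemes.

There is a parallel with finite groups. In the conjugacy class scheme of a group, the sum in Corollary~\ref{vanish}(ii) is a row sum of the character table divided by the degree, and the row sum is the multiplicity of the character in the conjugation representation. Heide, Saxl, Tiep and Zalesski \cite{HSTZ} proved that for a non-abelian finite simple group these multiplicities are all positive, apart from one character in each of certain unitary groups. Corollaries~\ref{vanish} and~\ref{primitive} say that primitive distance-regular graphs on at least three vertices have no such exceptions.

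We end with three questions.
\begin{enumerate}
\item The least eigenvalue of $\M$ for an odd cycle on $n$ vertices is $1/n$ \cite{G}. Is $1/n$ a lower bound for every primitive distance-regular graph with $n\geq3$? Theorem~\ref{bound} gives this when $m\geq4d^4$.
\item The graph in Theorem~\ref{example} is enormous. What is the smallest vertex-primitive graph, other than $K_2$, whose average mixing matrix is singular? Can such a graph be arc-transitive?
\item Is the rank of $\M$ at least a fixed positive fraction of $n$ for all vertex-primitive graphs?
\end{enumerate}

\end{document}
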